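\documentclass[10pt]{amsart}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.65in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
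\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Dqc}{\mathrm D_{\mathrm{qc}}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Stability conditions on families of projective stacks]
{Stability conditions on families of projective stacks: Existence and proper moduli spaces}
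\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Bridgeland stability conditions on flat families of projective stacks over an arbitrary noetherian base, with or without a twist by an Azumaya algebra.
The fibers may be singular and the base may have mixed characteristic.
Wild stabilizers are allowed if the family has a finite flat cover by a scheme.
We prove that semistability is open and bounded, and that semistable reduction holds over every discrete valuation ring.
In characteristic zero, the semistable objects have proper relative good moduli spaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland's stability conditions \cite{Bri} give a notion of semistability for objects of a derived category.
Most of their geometric applications pass through moduli spaces, and many require those spaces to vary in families.
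Building on work of Abramovich and Polishchuk \cite{AP,Pol}, Bayer et al.\ \cite{BLMNPS} introduced stability conditions \emph{over a base} for this purpose.
Their definition asks for openness, boundedness and a form of semistable reduction.
Together with \cite{AHLH}, it yields proper relative moduli spaces in characteristic zero.

In January 2026, C.~Li \cite{Li} constructed stability conditions on all smooth complex projective varieties, starting from those of \cite{Liu} on powers of an elliptic curve.
In July 2026, Li et al.\ \cite{LLLMPSZ} proved that flat projective families of schemes carry stability conditions over their base.
In \cite[Section~1.7]{LLLMPSZ} they asked for a construction on Deligne--Mumford stacks and on derived categories twisted by a Brauer class.

For Gieseker stability these generalizations are available \cite{Yoshioka,Lieblich,Nironi}.
For Bridgeland stability, earlier results cover twisted K3 surfaces \cite{HMS}, Kleinian orbisurfaces \cite{LR}, and twisted surfaces and abelian threefolds \cite{HP}.
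The last case shows why families matter: Hotchkiss and Perry prove the period--index conjecture for abelian threefolds by deforming moduli spaces of twisted complexes.
In November 2026, Z.~Li \cite{ZLi} constructed stability conditions on $\Db(X,\alpha)$ for a smooth projective variety $X$ over a field, with proper moduli spaces in characteristic zero.
That result concerns a single variety, and does not treat families or stacks.

We solve the problem for projective stacks and for twisted categories over an arbitrary noetherian base $S$.
By a \emph{family of projective stacks} we mean a flat proper algebraic stack $\cX\to S$ with finite inertia, whose coarse space has a finite morphism to some $\PP^n_S$, and which satisfies one of the following conditions:
\begin{enumerate}[label=(\alph*),nosep]
\item $\cX$ is tame \cite{AOV} and has a generating sheaf \cite{OS};
\item there is a finite locally free surjection $Y\to\cX$ from a scheme.
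\end{enumerate}
Condition (a) holds for tame Deligne--Mumford quotient stacks \cite{OS}.
Condition (b) holds for quotients by finite flat group schemes of any order.
Over a field, it holds for all Deligne--Mumford quotient stacks with projective coarse space \cite{KV}.

\begin{theorem}\label{thm:main}
Let $\cX\to S$ be a family of projective stacks over a noetherian scheme, and let $\cB$ be an Azumaya algebra on $\cX$.
Then the categories $\Db(\Coh(\cX_s,\cB_s))$ carry a stability condition $\tau$ over $S$, in the sense of Definition~\ref{def:relative}.
For every class $\mathbf v$ and phase $\phi$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The $\tau$-semistable objects of class $\mathbf v$ and phase $\phi$ form an algebraic stack $\fM(\mathbf v,\phi)$ of finite type over $S$, with affine diagonal.
\item The morphism $\fM(\mathbf v,\phi)\to S$ is $\Theta$-reductive and $\mathsf S$-complete, and satisfies the existence part of the valuative criterion for discrete valuation rings.
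\item If $S$ is a $\Q$-scheme, then $\fM(\mathbf v,\phi)$ has a good moduli space which is proper over $S$.
\end{enumerate}
\end{theorem}

When $\cX$ is a scheme, this is the twisted form of the existence statement in \cite[Theorem~1.1]{LLLMPSZ}.
We deduce it by Morita theory from the next result, which also applies to families of orders, noncommutative resolutions and even Clifford algebras.

\begin{theorem}\label{thm:algebra}
Let $S$ be a noetherian scheme, and let $\cA$ be a coherent $\OO_{\PP^n_S}$-algebra which is flat over $S$.
Then the categories $\Db(\Coh(\cA_s))$ carry a stability condition over $S$ satisfying \textup{(1)--(3)} of Theorem~\ref{thm:main}.
On every geometric fiber, all simple modules of finite length are stable of phase $1$.
\end{theorem}

Here is an outline of the proof.
Let $\sigma=(Z,\cP)$ be a stability condition of \cite{LLLMPSZ} on $\PP^n$, and let $U$ forget the action of $\cA$.
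For a closed subscheme of $\PP^n_S$, an object $E$ is semistable exactly when $UE$ is, so the relative theory is inherited from $\PP^n$.
For a general algebra this fails, and we only obtain
\begin{equation}\label{eq:intro}
|\phi^\pm_\tau(E)-\phi^\pm_\sigma(UE)|\leq\eps .
\end{equation}
The main task is to deduce exact statements about families from this approximate one.

Sections~\ref{sec:control} and~\ref{sec:fibers} construct $\tau$ on each fiber.
They use two techniques of \cite{ZLi}: a phase estimate for tensoring by $\cA$, and a noetherian argument showing that generated $t$-structures preserve coherent complexes.
We make the estimate independent of the characteristic, and we allow $\cA$ to be neither locally free nor of finite global dimension.

The relative theory rests on two further steps.
In Section~\ref{sec:reduction}, Langton's modifications produce a stability condition on the generic fiber over a complete discrete valuation ring from the one on the special fiber.
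By \eqref{eq:intro} it is close to $\tau$, and it has the same central charge, so the two are equal.
In Section~\ref{sec:open}, we show that if the phases of a complex lie in a short interval, then all higher homotopies in an action of $\cA$ on it exist uniquely.
The forgetful morphism between the corresponding moduli stacks is therefore affine.
This gives algebraicity and boundedness, and the two steps together give openness.
Section~\ref{sec:moduli} checks the valuative criteria and treats stacks.

\begin{remark}
The support property is proved with respect to the lattice $K_0(\PP^n)$, that is, for Hilbert polynomials. We do not claim it for larger lattices.
Good moduli spaces are obtained only in characteristic zero, and we do not prove that they are projective.
For recent work on projectivity for varieties and twisted varieties, see \cite{Proj1,Proj2}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

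\subsection{Stability conditions}
We follow \cite{Bri}.
A \emph{pre-stability condition} is a pair $(Z,\cP)$ of a central charge and a compatible slicing.
We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors $E_j$ of $E$, and $m(E)=\sum_j|Z(E_j)|$ for the mass.
Mass is subadditive in triangles \cite[Proposition~3.3]{Ikeda}.
A $t$-structure is recorded as a pair consisting of an aisle and its right orthogonal, such as $(\cP(>c),\cP(\leq c))$.

We use three standard facts.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Let $(Z,\cP)$ and $(Z,\cP')$ be pre-stability conditions, and let $\eta<1$. If $\cP'(\phi)\subseteq\cP([\phi-\eta,\phi+\eta])$ for all $\phi$, then $\cP=\cP'$.
\item If $Z$ takes values in $r\Z[i]$ for some $r>0$, then $\cP((0,1])$ is noetherian.
\item If two aisles satisfy $\sA[1]\subseteq\sA'\subseteq\sA$, then truncation for $\sA'$ defines a torsion pair in the heart of $\sA$, and $\sA'$ is the corresponding tilt.
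\end{enumerate}
\end{lemma}

These are \cite[Lemmas~6.1 and~6.4]{Bri}, \cite[Proposition~5.0.1]{AP} and \cite[Lemma~1.1.2]{Pol}.

\subsection{Stability conditions over a base}
Until Section~\ref{subsec:stacks}, fix $S$ and $\cA$ as in Theorem~\ref{thm:algebra}, with $n\geq1$.
Functors between derived categories are derived, and we use the usual $\infty$-categorical enhancements.
For an $S$-scheme $T$, let $\widehat\DD_T$ be the category of $\cA_T$-modules in $\Dqc(\PP^n_T)$.
The forgetful functor $U$ is conservative, preserves limits and colimits, and has the left adjoint $L=\cA_T\otimes-$.
Put
\[
\DD_T=\{E\in\widehat\DD_T: UE\text{ is perfect}\}.
\]
Since $\cA$ is coherent and $S$-flat, it is perfect on $\PP^n_S$. Thus $L$ sends perfect complexes to $\DD_T$.
If $T$ is the spectrum of a field or a Dedekind scheme, then $\DD_T=\Db(\Coh(\cA_T))$.

Let $\Lambda=K_0(\PP^n)\simeq\Z^{n+1}$, and fix a norm on $\Lambda_\R$.
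Over a field, the \emph{class} of $E$ is $v(E)=[UE]\in\Lambda$.
It is locally constant in families.
An object is \emph{geometrically stable} if it is stable after every field extension.

\begin{definition}\label{def:relative}
Fix a homomorphism $Z:\Lambda\to\C$.
A \emph{stability condition over $S$} assigns to each field $K$ over $S$ a pre-stability condition $(Z\circ v,\cQ_K)$ on $\DD_K$, subject to the following axioms.
\begin{enumerate}[label=(S\arabic*),nosep]
\item For every extension $K'/K$, one has $E\in\cQ_K(\phi)$ if and only if $E_{K'}\in\cQ_{K'}(\phi)$.
\item The ratio $\|v(E)\|/|Z(v(E))|$ is bounded on semistable objects, independently of $K$.
\item For every $T$, $E\in\DD_T$ and $\phi$, the set of $t\in T$ with $E_t\in\cQ_t(\phi)$ is open. So is the subset where $E_t$ is geometrically stable.
\item The semistable objects of a given class and phase form a bounded family over $S$.
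\item For every Dedekind scheme $C$ over $S$, with function field $K$, the subcategories
\begin{equation}\label{eq:local-slicing}
\cQ_C(\phi)=\{E\in\DD_C: E_K\in\cQ_K(\phi),\ E_t\in\cQ_t([\phi,\phi+1])\text{ for all closed }t\}
\end{equation}
form a slicing. Every torsion object of $\cQ_C(\phi)$ is an iterated extension of pushforwards of objects of the categories $\cQ_t(\phi)$.
\end{enumerate}
\end{definition}

This transcribes the definition of \cite{BLMNPS} to our categories.
Axiom (S5) provides their Harder--Narasimhan structures.

\subsection{Projective space}
The following is \cite[Theorem~1.1]{LLLMPSZ} for $\PP^n_\Z\to\Spec\Z$, with the explicit family of stability conditions constructed there.

\begin{theorem}\label{thm:ambient}
For every sufficiently large integer $a$, there is a stability condition $\sigma=(Z,\cP)$ on $\PP^n$ over $\Spec\Z$, in the sense of \cite{BLMNPS}, with
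\[
Z(F)=-\int_{\PP^n}e^{-iaH}\ch(F).
\]
Skyscraper sheaves of geometric points are stable of phase $1$.
\end{theorem}

We use it through the following consequences; see \cite[Theorem~12.17 and Sections~20--21]{BLMNPS}.
\begin{enumerate}[label=(P\arabic*),nosep]
\item Extension of the ground field preserves $\phi^\pm_\sigma$. So does restriction of scalars along a finite extension.
\item For a perfect complex $F$ on $\PP^n_T$ and an interval $J$, the set of $t$ with $F_t\in\cP(J)$ is open.
\item There is a constant $C_0$ such that $\|[F]\|\leq C_0\,m_\sigma(F)$ over every field.
\item Let $J$ be a compact interval of length less than one. The perfect complexes whose fibers have class $\mathbf v$ and lie in $\cP(J)$ form an algebraic stack $\fN_\sigma(\mathbf v,J)$ of finite type over $\Z$, with affine diagonal.
\item Objects of $\cP((0,1])$ have cohomology sheaves in degrees $[-n,0]$, and $\Coh(\PP^n)\subseteq\cP((-n,1])$.
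\end{enumerate}
In (P4), only finitely many HN types occur by (P3), and extensions of bounded families are bounded.
Property (P5) follows from the stability of skyscraper sheaves; see the proof of \cite[Theorem~7.8]{LLLMPSZ}.

The charge $Z$ takes values in $\frac1{n!}\Z[i]$.
Call $\theta\in\R$ a \emph{rational direction} if $e^{i\pi\theta}$ is a positive multiple of a Gaussian integer.
Such $\theta$ are dense in $\R$.
For each of them, the real and imaginary parts of $e^{-i\pi\theta}Z$ have discrete image, and $\cP((\theta,\theta+1])$ is noetherian.

We also need some facts from the construction of $\sigma$.
They are proved in \cite{Li} over $\C$, and extended to arbitrary fields in \cite[Sections~3--5]{LLLMPSZ}.
Let $\EE$ be an elliptic curve over an algebraically closed field.
Let $h_j$ be the pullback of the origin under the $j$th projection of $\EE^n$, and put $h=\sum_jh_j$.
Let $\Lambda'$ be the lattice of the numbers $h_{j_1}\cdots h_{j_r}\ch_{n-r}$.
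\begin{enumerate}[label=(E\arabic*),nosep]
\item There is a continuous family of stability conditions $\sigma_z$ on $\EE^n$ with respect to $\Lambda'$, indexed by the upper half-plane, with charges $Z_z=-\int e^{-zh}\ch$. We write $\phi_z^\pm$ for their phases.
\item For any stability condition with respect to $\Lambda'$, the skyscraper sheaves are stable of a common phase. This phase and the central charge determine the stability condition.
\item One has $\phi_z^\pm(G(-h))=\phi^\pm_{z+1}(G)\leq\phi^\pm_z(G)$. Moreover $\phi^\pm_{r^2z}([r]^*G)=\phi^\pm_z(G)$ for $r$ prime to the characteristic.
\item There is a finite morphism $g:\EE^n\to\PP^n$ with $g^*\OO(1)=\OO(2h)$ and $\phi^\pm_\sigma(F)=\phi^\pm_{2ia}(g^*F)$.
\end{enumerate}

\section{Phase control and generated cuts}\label{sec:control}

\subsection{An estimate independent of the characteristic}
Over a fixed field, twisting by $\OO(m)$ moves phases by an amount tending to zero as $a$ grows \cite[Lemma~3.1]{ZLi}.
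Our base may have infinitely many residue characteristics, so we need an explicit rate.

\begin{lemma}\label{lem:line}
Over any field, for every $m\geq0$ and every nonzero $F\in\Db(\PP^n)$,
\[
\phi^-_\sigma(F(-m))\geq\phi^-_\sigma(F)-\frac{nm}{a}.
\]
\end{lemma}

\begin{proof}
By (P1) we may assume that the field is algebraically closed.
From (E3) we get $\phi^-_{z+1/r^2}(G)\leq\phi^-_z(G)$ for arbitrarily large $r$.
By continuity,
\begin{equation}\label{eq:monotone}
\phi^-_{z+t}(G)\leq\phi^-_z(G)\qquad(t\geq0).
\end{equation}

Let $\Phi$ be the Fourier--Mukai transform of $\EE^n$ defined by the Poincar\'e bundle.
On each factor it sends rank and degree $(r,d)$ to $(d,-r)$.
Hence it acts on $\Lambda'$, and $Z_{-1/z}(\Phi G)=z^{-n}Z_z(G)$.
By (E2), the stability condition $\Phi^{-1}\sigma_{-1/z}$ is a rescaling and rotation of $\sigma_z$.
Therefore
\begin{equation}\label{eq:fourier}
\phi^-_{-1/z}(\Phi G)=\phi^-_z(G)-\frac n\pi\arg z+2l
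\end{equation}
for an integer $l$ which is independent of $G$ and, by continuity, of $z$.

Put $z_\pm=\pm2m+2ia$.
Then $(-1/z_-)-(-1/z_+)$ is real and nonnegative.
Apply \eqref{eq:monotone} to $\Phi G$ at these two points, use \eqref{eq:fourier}, and then apply \eqref{eq:monotone} to $G$. This gives
\[
\phi^-_{z_+}(G)\geq\phi^-_{z_-}(G)-\frac{2n}{\pi}\arctan\frac ma
\geq\phi^-_{2ia}(G)-\frac{nm}{a}.
\]
Take $G=g^*F$ and use (E3) and (E4).
\end{proof}

From now on we set $\eps=\frac1{10}$.
The truncated resolution below is the one used in \cite[Proposition~3.2]{ZLi}.

\begin{proposition}\label{prop:control}
For every sufficiently large $a$, every field $K$ over $S$ and every $\phi$,
\begin{equation}\label{eq:control}
UL(\cP_K(\phi))\subseteq\cP_K(\geq\phi-\eps).
\end{equation}
\end{proposition}

\begin{proof}
Cover $S$ by finitely many affine open sets.
Over each, choose an exact sequence
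\[
0\to N\to V_n\to\cdots\to V_0\to\cA\to0,
\]
where each $V_j$ is a finite sum of sheaves $\OO(-m)$ with $0\leq m\leq m_0$.
One value of $m_0$ works for the whole cover. Take $a\geq nm_0/\eps$.
By flatness the sequence remains exact over $K$, and $N_K$ is locally free because $\PP^n_K$ is regular of dimension $n$.

Let $F\in\cP(\phi)$. After a shift, $0<\phi\leq1$.
The complex $\cA_K\otimes F$ is an iterated extension of the $V_j\otimes F[j]$ and of $N_K\otimes F[n+1]$.
The former lie in $\cP(\geq\phi-\eps)$ by Lemma~\ref{lem:line}.
The latter has cohomology sheaves in degrees at most $-n-1$, so it lies in $\cP(>1)$ by (P5).
\end{proof}

Fix such an $a$, and put $W=Z\circ v$.

\subsection{Coherent generated cuts}
Fix a field $K$ over $S$, and write $\CC=\Db(\PP^n_K)$ and $\DD=\DD_K$.
For an interval $J$, put
\[
\DD(J)=\{E\in\DD:UE\in\cP(J)\}.
\]
The first two paragraphs of the next proof are the argument of \cite[Lemma~3.4 and Proposition~3.5]{ZLi}.
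Boundedness needs a different argument here, because $\DD$ need not be generated by free modules.

\begin{proposition}\label{prop:cuts}
For every $c\in\R$ there is a bounded $t$-structure $(\sA_c,\DD(\leq c))$ on $\DD$, and
\begin{equation}\label{eq:cuts}
\DD(>c)\subseteq\sA_c\subseteq\DD(>c-\eps).
\end{equation}
The aisles decrease with $c$, and $\sA_{c+1}=\sA_c[1]$.
\end{proposition}

\begin{proof}
Each cut of $\cP$ extends to a $t$-structure $(\widehat\cP(>c),\widehat\cP(\leq c))$ on $\Ind(\CC)=\Dqc(\PP^n_K)$, whose heart is $\Ind(\cP((c,c+1]))$; see \cite[Proposition~2.13]{AGH}.
Let $\widehat\sA_c\subseteq\widehat\DD_K$ be the closure of $L(\cP(>c))$ under colimits and extensions.
It is an aisle by \cite[Proposition~1.4.4.11]{HA}.
By adjunction its right orthogonal is $U^{-1}\widehat\cP(\leq c)$.
By \eqref{eq:control} we have $U(\widehat\sA_c)\subseteq\widehat\cP(>c-\eps)$.

Let $E_+\to E\to E_-$ be the truncation triangle of an object $E\in\DD$.
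Choose a rational direction $d\in(c-1,c-\eps)$, and take cohomology with respect to the cut of $\widehat\cP$ at $d$.
Then $UE_+$ lies in degrees $\leq0$, and $UE_-$ lies in degrees $\geq0$.
Hence $UE_+$ and $UE$ have the same truncation to negative degrees, and $H^0(UE_+)$ is a subobject of $H^0(UE)$.
A noetherian abelian category is closed under subobjects in its Ind-completion, so $H^0(UE_+)\in\CC$.
Thus $UE_+\in\CC$, and $E_\pm\in\DD$.
The $t$-structure therefore restricts to $\DD$, with an aisle $\sA_c\subseteq\DD(>c-\eps)$.

Now let $E_0\in\DD(>c)$ and $B\in\DD(\leq c)$.
Define $E_{j+1}=\Cone(LUE_j\to E_j)$.
The counit splits after applying $U$, so $UE_{j+1}$ is a summand of $ULUE_j[1]$.
Inductively, $E_j\in\DD(>c+j(1-\eps))$.
As $\Hom(LUE_j,B)=0$, the maps $\Hom(E_{j+1},B)\to\Hom(E_j,B)$ are surjective.
For $j\gg0$, property (P5) puts all cohomology sheaves of $E_j$ in lower degrees than those of $B$.
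Hence $\Hom(E_0,B)=0$.
This proves \eqref{eq:cuts}, which implies boundedness.
The last assertion follows by taking left orthogonals of the categories $\DD(\leq c)$.
\end{proof}

\section{Stability conditions on the fibers}\label{sec:fibers}

\subsection{Correction by one tilt}
The cuts $\sA_c$ are only approximately compatible with $W$.
In \cite[Theorem~4.1]{ZLi} such cuts are assembled into a slicing, which is then corrected by the method of \cite[Section~7]{Bri}.
We make the correction by a single tilt.

\begin{lemma}\label{lem:sub}
Let $F\to E\to G$ be a triangle with all terms in $\DD((s-1,s+1])$.
Then $\Im(e^{-i\pi s}W(F))\leq m_\sigma(UE)$.
\end{lemma}

\begin{proof}
With respect to the heart $\cP((s,s+1])$, the three underlying complexes have cohomology in degrees $0$ and $1$.
Thus $H^0(UF)$ is a subobject of $H^0(UE)$.
The function $\Im(e^{-i\pi s}Z)$ is nonnegative on this heart.
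Its value on $UF$ is therefore at most its value on $H^0(UE)$, which is at most $m_\sigma(UE)$.
\end{proof}

\begin{theorem}\label{thm:fiber}
There is a pre-stability condition $\tau=(W,\cQ)$ on $\DD$ such that
\begin{equation}\label{eq:compare}
|\phi^\pm_\tau(E)-\phi^\pm_\sigma(UE)|\leq\eps\qquad\text{for all }E\neq0.
\end{equation}
Its semistable objects satisfy $\|v(E)\|\leq C_0\sec(\pi\eps)|W(E)|$.
\end{theorem}

\begin{proof}
For each rational direction $\theta$, we first construct a pre-stability condition $\tau_\theta=(W,\cQ_\theta)$ with
\begin{equation}\label{eq:sandwich}
\sA_{\theta+\eps}\subseteq\cQ_\theta(>\theta)\subseteq\sA_\theta .
\end{equation}
In Steps 1 and 2 we rotate so that $\theta=0$. Then $\Re W$ and $\Im W$ have discrete image.

\smallskip
\noindent\emph{Step 1: a torsion pair.}
Let $\HH\subseteq\DD((-\frac12-\eps,\frac12])$ be the heart of $\sA_{-1/2}$. Define
\begin{align*}
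\cT&=\{E\in\HH:\Im W(G)>0\text{ for every nonzero quotient }G\text{ of }E\},\\
\cF&=\{E\in\HH:\Im W(F)\leq0\text{ for every subobject }F\text{ of }E\}.
\end{align*}
Clearly $\Hom(\cT,\cF)=0$.
For $|c|<\frac12$, Lemma~\ref{lem:standard}(3) shows that each $E\in\HH$ has a subobject in $\sA_c\subseteq\DD(>c-\eps)$ with quotient in $\DD(\leq c)$.
For $c=\eps$, this subobject has $\Im W>0$ unless it is zero.
For $c=0$, the quotient has $\Im W\leq0$.
For $c=-\eps$, the quotient has $\Im W<0$ unless it is zero.
We obtain three conclusions:
\begin{enumerate}[label=(\roman*),nosep]
\item $\cF\subseteq\DD(\leq\eps)$;
\item $\cT\subseteq\sA_0$;
\item if $\Im W\geq0$ on all quotients of $E$, then $E\in\DD((-2\eps,\frac12])$, so $\Re W(E)\geq0$.
\end{enumerate}
If $0\neq N\in\cF$ and $\Im W(N)=0$, then (i) and (iii) both apply to $N$. Hence
\begin{equation}\label{eq:positive}
\Re W(N)>0.
\end{equation}

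Let $E\in\HH$.
By Lemma~\ref{lem:sub} with $s=0$, the function $\Im W$ attains a maximum on the subobjects of $E$.
Every maximizer $F$ satisfies $E/F\in\cF$, and (iii) applies to $F$.
We may therefore choose a maximizer $F$ with $\Re W(F)$ minimal.
Suppose that $F$ has a nonzero quotient $F/F'$ with $\Im W(F/F')\leq0$.
Then $F'$ is also a maximizer, so $\Im W(F/F')=0$ and $F/F'\subseteq E/F'$ lies in $\cF$.
By \eqref{eq:positive}, this contradicts the choice of $F$.
Thus $F\in\cT$, and $(\cT,\cF)$ is a torsion pair.

\smallskip
\noindent\emph{Step 2: the HN property.}
Let $\HH'=\langle\cF[1],\cT\rangle$ be the tilted heart.
By (ii) its aisle is contained in $\sA_0$.
By (i) the right orthogonal of its aisle is contained in $\DD(\leq\eps)$, so the aisle contains $\sA_\eps$.
In particular $\HH'\subseteq\DD((-\eps,1+\eps])$.
By \eqref{eq:positive}, $W$ is a stability function on $\HH'$.

For $F\subseteq E$ in $\HH'$, Lemma~\ref{lem:sub} with $s=\frac12$ gives
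\[
\Re W(F)\geq-m_\sigma(UE),\qquad 0\leq\Im W(F)\leq\Im W(E).
\]
So the subobjects of $E$ of phase greater than that of $E$ have only finitely many charges.
This excludes infinite chains of subobjects of strictly increasing phase.
Applied to kernels, it also excludes infinite chains of quotients of strictly decreasing phase.
By \cite[Propositions~2.4 and~5.3]{Bri} we obtain $\tau_\theta$, and it satisfies \eqref{eq:sandwich}.

\smallskip
\noindent\emph{Step 3: independence of $\theta$.}
Let $\theta,\theta'$ be rational directions with $\eps\leq\theta'-\theta\leq1-\eps$.
By \eqref{eq:sandwich},
\[
\cQ_\theta(>\theta+1)\subseteq\cQ_{\theta'}(>\theta')\subseteq\cQ_\theta(>\theta).
\]
The middle aisle thus comes from a torsion pair $(\cT',\cF')$ in $\cQ_\theta((\theta,\theta+1])$.
The charges of nonzero objects of $\cT'$ have phase greater than $\theta'$, and those of nonzero objects of $\cF'$ have phase at most $\theta'$.
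Since $\cT'$ is closed under quotients and $\cF'$ under subobjects, we get $\cT'\subseteq\cQ_\theta(>\theta')$ and $\cF'\subseteq\cQ_\theta(\leq\theta')$.
So $\tau_\theta$ and $\tau_{\theta'}$ have the same cut at $\theta'$, and they coincide.

Any two rational directions are joined by a chain of such pairs.
Hence there is a single $\tau$ satisfying \eqref{eq:sandwich} for a dense set of $\theta$.
Using \eqref{eq:cuts}, and taking right orthogonals, we find
\[
\DD(>\theta+\eps)\subseteq\cQ(>\theta)\subseteq\DD(>\theta-\eps),\qquad
\DD(\leq\theta)\subseteq\cQ(\leq\theta)\subseteq\DD(\leq\theta+\eps).
\]
This gives \eqref{eq:compare}.
For semistable $E$ it follows that $\cos(\pi\eps)\,m_\sigma(UE)\leq|W(E)|$, and (P3) gives the last assertion.
\end{proof}

In particular (S2) holds.

\subsection{Test triangles and scalar extension}
Put
\[
I_\phi=[\phi-\eps,\phi+\eps],\qquad J_\phi=[\phi-3\eps,\phi+3\eps],\qquad
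p_\phi=\Im(e^{-i\pi\phi}W).
\]
A \emph{test triangle} for $E$ at $\phi$ is a triangle $A\to E\to B$ with $A$ and $B$ nonzero objects of $\DD(J_\phi)$.
The next criterion describes $\tau$ using only the phases of $\sigma$.

\begin{lemma}\label{lem:test}
An object $E$ is $\tau$-semistable of phase $\phi$ if and only if $E\in\DD(I_\phi)$, $W(E)\in\R_{>0}e^{i\pi\phi}$, and $p_\phi(A)\leq0$ for every test triangle.
It is stable if and only if, in addition, all these inequalities are strict.
\end{lemma}

\begin{proof}
The first two conditions are necessary by \eqref{eq:compare}, so assume them.
The terms of a test triangle lie in $\cQ([\phi-4\eps,\phi+4\eps])$.
It is therefore a short exact sequence in $\cQ((\phi-\frac12,\phi+\frac12])$, and the inequalities are necessary.
Conversely, $E\in\cQ([\phi-2\eps,\phi+2\eps])$.
If $E$ is not semistable, its HN truncation at $\phi$ is a test triangle with $p_\phi(A)>0$.
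If $E$ is strictly semistable, a proper nonzero subobject in $\cQ(\phi)$ gives one with $p_\phi(A)=0$.
\end{proof}

\begin{proposition}\label{prop:extension}
Axiom \textup{(S1)} holds.
A semistable object which is not geometrically stable becomes strictly semistable over a finite extension.
\end{proposition}

\begin{proof}
Let $0\neq E\in\cQ_K(\phi)$, and let $A\to E_{K'}\to B$ be a test triangle over an extension $K'$.
It spreads out to a triangle in $\DD_T$, where $T$ is an integral $K$-scheme of finite type.
By (P2), its fiber at a general closed point is a test triangle over a finite extension $K''$, with the same classes.
This proves the second assertion.
Restricting scalars and using (P1), we get a test triangle for the semistable object $E^{\oplus[K'':K]}$.
Hence $p_\phi(A)\leq0$, and $E_{K'}$ is semistable by Lemma~\ref{lem:test}.
So scalar extension preserves HN filtrations, which gives the converse.
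\end{proof}

\begin{corollary}\label{cor:points}
Over an algebraically closed field, every simple $\cA$-module $E$ of finite length is $\tau$-stable of phase $1$.
\end{corollary}

\begin{proof}
We have $UE\in\cP(1)$.
A test triangle gives a short exact sequence $0\to UA\to UE\to UB\to0$ in $\cP((\frac12,\frac32])$.
Thus $p_1(A)\leq0$, with equality only if $UA$ and $UB$ lie in $\cP(1)$.
In that case their Jordan--H\"older factors are skyscraper sheaves.
Then $A$ is a proper nonzero submodule of $E$, which is impossible.
\end{proof}

\section{Semistable reduction}\label{sec:reduction}

Let $R$ be a discrete valuation ring over $S$, with uniformizer $\varpi$, fraction field $K$ and residue field $k$.
Let $\iota$ be the inclusion of the special fiber.
Every object of $\DD_K$ extends to $\DD_R$.
An object of $\DD_R$ with zero special fiber is zero, since $\PP^n_R$ is proper over $R$.
By flatness of $\cA$, for $B\in\DD_k$ there is a triangle
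\begin{equation}\label{eq:divisor}
B[1]\to\iota^*\iota_*B\to B.
\end{equation}

For $E,F\in\DD_R$, put $M=\RHom(E,F)$.
Resolving $E$ by finite sums of modules $\cA(-m)$ shows that $M$ is bounded below with finitely generated cohomology, and that $M\otimes K=\RHom(E_K,F_K)$.
There are also exact sequences
\begin{equation}\label{eq:uct}
0\to H^j(M)/\varpi\to\Hom(E_k,F_k[j])\to H^{j+1}(M)[\varpi]\to0.
\end{equation}
In particular,
\begin{equation}\label{eq:semicont}
\Hom(E_K,F_K)\neq0\quad\Longrightarrow\quad\Hom(E_k,F_k)\neq0.
\end{equation}

A \emph{lattice of phase $\phi$} is an object $E\in\DD_R$ with $E_k\in\cQ_k(\phi)$.
That lattices should define a stability condition on the generic fiber is the transport principle of Haiden--Katzarkov--Kontsevich--Pandit \cite{HKKP}.
We prove the version we need by Langton's method \cite{Langton}.

\begin{lemma}\label{lem:langton}
Assume that $R$ is complete. Let $0\neq E\in\DD_R$ and $c=\phi^-_\tau(E_k)$.
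There are morphisms $E^\flat\to E'\to E$ in $\DD_R$ such that:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $\Cone(E'\to E)$ is an iterated extension of objects of $\iota_*\cQ_k(c)$;
\item $\Cone(E^\flat\to E')$ is a lattice of phase $c$, possibly zero;
\item $E^\flat_k\in\cQ_k((c,\phi^+_\tau(E_k)])$ and $m_\tau(E^\flat_k)\leq m_\tau(E_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: modifications.}
Put $E^0=E$.
Given $E^j$ with $E^j_k\in\cQ_k(\geq c)$, take the HN triangle $A_j\to E^j_k\to B_j$ with $A_j\in\cQ_k(>c)$ and $B_j\in\cQ_k(c)$.
Let $E^{j+1}$ be the fiber of the adjoint map $E^j\to\iota_*B_j$.
Apply the octahedral axiom to $E^j_k\to\iota^*\iota_*B_j\to B_j$ and use \eqref{eq:divisor}. This gives a triangle
\[
E^{j+1}_k\to A_j\xrightarrow{\ \delta_j\ }B_j[1],
\]
and $E^{j+1}_k\to E^j_k$ factors through its first arrow.
Hence $E^{j+1}_k\in\cQ_k(\geq c)$, and neither the largest phase nor the mass increases.

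Take cohomology with respect to the heart $\cQ_k((c,c+1])$.
Then $B_{j+1}[1]$ is the cokernel of $H^0(\delta_j)$.
So the numbers $|W(B_j)|$ are nonincreasing, and by discreteness they are constant for $j\geq j_0$.
For such $j$ we have $H^0(\delta_j)=0$.
Therefore the composite $A_{j+1}\to E^{j+1}_k\to A_j$ is an isomorphism.

\smallskip
\noindent\emph{Step 2: the limit.}
Put $E'=E^{j_0}$, and let $E^\flat$ be the limit of the tower $(E^j)$ in $\widehat\DD_R$.
For $0\leq l\leq n$, the functor $\Gamma_l=\mathrm R\Gamma(\PP^n,U(-)(l))$ preserves limits.
Each $\Gamma_l(E^j)$ is perfect over $R$, hence derived $\varpi$-complete.
So $\Gamma_l(E^\flat)$ is derived complete.

Reduction modulo $\varpi$ commutes with limits.
The tower $(E^j_k)$ is interleaved with the eventually constant tower $(A_j)$.
Hence the composite $E^\flat_k\to E^{j_0+1}_k\to A_{j_0}$ induces isomorphisms on all $\Gamma_l$.
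By Beilinson's theorem it is an isomorphism.
A derived complete complex over $R$ with perfect reduction is perfect.
So all $\Gamma_l(E^\flat)$ are perfect, and Beilinson's theorem gives $E^\flat\in\DD_R$.
The special fiber of $\Cone(E^\flat\to E')$ is $B_{j_0}$, and (1)--(3) follow.
\end{proof}

\begin{theorem}\label{thm:reduction}
Assume that $R$ is complete.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item An object lies in $\cQ_K(\phi)$ if and only if it is the generic fiber of a lattice of phase $\phi$.
\item Every object of $\DD_R$ has a finite filtration with factors in categories $\cQ_R(\phi)$ of strictly decreasing phases. The factor of phase $\phi$ is an iterated extension of a lattice of phase $\phi$ and of objects of $\iota_*\cQ_k(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:langton} to $E$, then to $E^\flat$, and so on.
The successive values of $c$ strictly increase and are at most $\phi^+_\tau(E_k)$.
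Each is the phase of a nonzero element of $\frac1{n!}\Z[i]$ of absolute value at most $m_\tau(E_k)$.
So the process reaches zero after finitely many steps.
This gives a filtration whose factors have the form described in (2).

Let $\cQ'(\phi)\subseteq\DD_K$ consist of the generic fibers of lattices of phase $\phi$.
By \eqref{eq:semicont} and the filtrations just constructed, $\cQ'$ is a slicing.
It is compatible with $W$, because classes are constant in families.
If $E$ is a lattice of phase $\phi$, then $UE_k\in\cP(I_\phi)$ by \eqref{eq:compare}.
By (P2), also $UE_K\in\cP(I_\phi)$.
Applying \eqref{eq:compare} over $K$, we get
\[
\cQ'(\phi)\subseteq\cQ_K([\phi-2\eps,\phi+2\eps]).
\]
Lemma~\ref{lem:standard}(1) now gives $\cQ'=\cQ_K$, which is (1).
By (1) and \eqref{eq:divisor}, the factors above lie in the categories $\cQ_R(\phi)$ of \eqref{eq:local-slicing}.
\end{proof}

\section{Algebraicity and openness}\label{sec:open}

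\subsection{Module structures on complexes with close phases}
For a compact interval $J$ of length at most $6\eps$, let $\fN(\mathbf v,J)$ be the stack over $S$ of objects $E\in\DD_T$ whose fibers have class $\mathbf v$ and lie in $\DD(J)$.

\begin{proposition}\label{prop:affine}
Let $T$ be an affine $S$-scheme. Let $F$ and $F'$ be perfect complexes on $\PP^n_T$ with fibers in $\cP(J)$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The space of $\cA_T$-module structures on $F$ is discrete. It is the set of morphisms $\cA_T\otimes F\to F$ which are unital and associative in the homotopy category.
\item Given module structures on $F$ and $F'$, the module morphisms are the elements of $\Hom(F,F')$ which commute with the actions in the homotopy category.
\end{enumerate}
The forgetful morphism $\fN(\mathbf v,J)\to\fN_\sigma(\mathbf v,J)\times S$ is affine and of finite presentation.
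In particular, $\fN(\mathbf v,J)$ is an algebraic stack of finite type over $S$ with affine diagonal.
\end{proposition}

\begin{proof}
Put $M_r=\RHom(\cA_T^{\otimes r}\otimes F,F')$, with tensor products taken over $\OO_{\PP^n_T}$.
It is a perfect complex on $T$, compatible with base change.
By \eqref{eq:control}, the fibers of $\cA_T^{\otimes r}\otimes F$ have phases at least $\min J-r\eps$.
So the fibers of $M_r$ have no cohomology below degree $-e_r$, where $e_r=\lfloor(6+r)\eps\rfloor$.
Thus $M_r$ has Tor-amplitude in $[-e_r,\infty)$, and the mapping space
\[
X_r=\Map(\cA_T^{\otimes r}\otimes F,F')
\]
is $e_r$-truncated. Since $\eps=\frac1{10}$,
\begin{equation}\label{eq:truncated}
e_r=0\quad(r\leq3),\qquad e_r\leq r-3\quad(r\geq3).
\end{equation}

For (1), take $F'=F$.
A module structure is a morphism of associative algebras $\cA_T\to\mathcal End(F)$ in $\Dqc(\PP^n_T)$ \cite[Section~4.7.1]{HA}.
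These form the union of those components of the space of nonunital algebra morphisms which preserve the unit up to homotopy \cite[Theorem~5.4.3.8]{HA}.
The space of nonunital morphisms is the limit of the spaces $Y_r$ of nonunital $A_r$-morphisms.
Here $Y_1=X_1$, and for $r\geq2$ the map $Y_r\to Y_{r-1}$ is a base change of the restriction
\[
\Map(D^{r-1},X_r)\to\Map(\partial D^{r-1},X_r),
\]
where $D^{r-1}$ is a disc of dimension $r-1$ \cite[Sections~4.1.4 and~4.1.6]{HA}.
By \eqref{eq:truncated}, this restriction is an equivalence for $r\geq3$.
Since $X_1$ and $X_2$ are discrete, $Y_2$ is the subset of $X_1$ defined by the associativity equation.
This proves (1).

For (2), the bar resolution identifies the space of module morphisms with the totalization of the cosimplicial space $X_\bullet$.
For $r\geq2$, the space $X_r$ is $(r-2)$-truncated, so the $r$th step of the totalization tower is an equivalence.
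The totalization is therefore the equalizer of the two maps of sets $X_0\rightrightarrows X_1$.

Finally, for $r\leq2$ the complex $M_r$ has Tor-amplitude in $[0,\infty)$.
The functor $T'\mapsto H^0(M_r\otimes\OO_{T'})$ on affine $T$-schemes is then the kernel of a map of vector bundles.
So it is an affine scheme of finite presentation over $T$.
By (1), module structures form a closed subscheme of this scheme for $r=1$, cut out by equations with values in the schemes for $r=0$ and $r=2$.
The last assertion follows from (P4).
\end{proof}

In the same way, (2) shows that morphisms between two such families of modules are represented by an affine scheme of finite presentation.

\subsection{Openness}

\begin{theorem}\label{thm:open}
Axioms \textup{(S3)} and \textup{(S4)} hold.
Each $\fM(\mathbf v,\phi)$ is an open substack of $\fN(\mathbf v,I_\phi)$.
\end{theorem}

\begin{proof}
We may assume that $Z(\mathbf v)\in\R_{>0}e^{i\pi\phi}$. Put $\fN=\fN(\mathbf v,I_\phi)$.

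For a test triangle $A\to E\to B$ with $v(E)=\mathbf v$, we have
\[
\cos(3\pi\eps)\,m_\sigma(UA)\leq\Re(e^{-i\pi\phi}W(A))\leq|Z(\mathbf v)|.
\]
By (P3), only finitely many classes $\mathbf w=v(A)$ occur.
For each of them, the morphisms $A\to E$ form an affine scheme of finite type over $\fN(\mathbf w,J_\phi)\times_S\fN$.
By (P2), the condition that the cone lies in $\DD(J_\phi)$ is open.
By Chevalley's theorem, the resulting stack of test triangles has constructible image in $\fN$.
Lemma~\ref{lem:test} and Proposition~\ref{prop:extension} now show that the semistable and the geometrically stable loci in $\fN$ are constructible.

We show that both loci are stable under generization.
Since $\fN$ is noetherian, it suffices by Proposition~\ref{prop:extension} to consider a family $E$ over a complete discrete valuation ring.
If $E_k$ is semistable, then so is $E_K$ by Theorem~\ref{thm:reduction}(1).
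Suppose that $E_k$ is geometrically stable and $E_K$ is not.
After a finite extension, $E_K$ has a proper nonzero subobject in $\cQ_K(\phi)$.
This subobject is the generic fiber of a lattice $A$.
By \eqref{eq:semicont} there is a nonzero map $A_k\to E_k$.
It is surjective in $\cQ_k(\phi)$, since $E_k$ is stable.
This contradicts $|W(A_k)|<|Z(\mathbf v)|$.

Both loci are therefore open in $\fN$, and (S4) follows.
For an arbitrary $E\in\DD_T$, the locus of fibers of class $\mathbf v$ in $\DD(I_\phi)$ is open by (P2), and it maps to $\fN$.
The locus of zero fibers is also open. This proves (S3).
\end{proof}

\subsection{Dedekind bases}

\begin{proposition}\label{prop:dedekind}
Axiom \textup{(S5)} holds.
Theorem~\ref{thm:reduction}\textup{(1)} holds for every discrete valuation ring over $S$.
\end{proposition}

\begin{proof}
Let $E\in\cQ_C(\phi)$ and $F\in\cQ_C(\psi)$ with $\phi>\psi$.
Let $M=\RHom(E,F)$ over the local ring of a closed point $t\in C$.
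For $j\leq0$, the module $H^j(M)$ is torsion, because $\Hom(E_K,F_K[j])=0$.
It is torsion-free by \eqref{eq:uct}, because $\Hom(E_t,F_t[j-1])=0$.
So $H^j(M)=0$ for all $j\leq0$ and all $t$, and hence $\Hom(E,F)=0$.

Now let $E\in\DD_C$.
By (S3), the HN filtration of $E_K$ extends over a dense open set $C^\circ$ to a filtration with fiberwise semistable factors.
At each of the finitely many other points $t$, Theorem~\ref{thm:reduction}(2) gives a filtration over the completed local ring $\widehat R_t$.
Over its fraction field $\widehat K_t$, both restrict to the HN filtration.
After inserting zero factors, they are therefore canonically identified.
Formal gluing \cite[Section~5]{Bhatt} gives
\[
\DD_C\simeq\DD_{C^\circ}\times_{\prod_t\DD_{\widehat K_t}}\prod_t\DD_{\widehat R_t}.
\]
So the filtrations glue to a filtration of $E$.
Its factors lie in the categories $\cQ_C(\phi)$, since these are defined by conditions on fibers.
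Thus $\cQ_C$ is a slicing.

A lattice with zero generic fiber has class zero, so it is zero.
The statement on torsion objects follows from this and the uniqueness of HN filtrations.
For the last assertion, the generic fiber of a lattice is semistable by (S3).
Conversely, given a semistable object over $K$, glue it to a lattice over the completion.
\end{proof}

\section{Moduli spaces and projective stacks}\label{sec:moduli}

\subsection{Valuative criteria}
For a discrete valuation ring $R$, put
\[
\Theta_R=[\Spec R[t]/\mathbb G_m],\qquad
\overline{\mathrm{ST}}_R=[\Spec(R[s,t]/(st-\varpi))/\mathbb G_m],
\]
where $s$ and $t$ have weights $1$ and $-1$.
A morphism of stacks is \emph{$\Theta$-reductive}, respectively \emph{$\mathsf S$-complete}, if lifts extend uniquely across the closed point $0$ of $\Theta_R$, respectively $\overline{\mathrm{ST}}_R$.
By \cite[Theorem~A]{AHLH}, a stack of finite type with affine diagonal over a noetherian $\Q$-scheme has a separated good moduli space if it has both properties.
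This space is proper if the stack also satisfies the existence part of the valuative criterion.

The constructions in the next proof are the standard ones for abelian categories; compare \cite[Section~7]{AHLH}.

\begin{proposition}\label{prop:valuative}
The morphism $\fM(\mathbf v,\phi)\to S$ is $\Theta$-reductive and $\mathsf S$-complete.
\end{proposition}

\begin{proof}
Extensions are unique, because the diagonal is affine and $0$ has codimension two in a regular stack.
Any map from either test stack to $S$ factors through $\Spec R$.
So we may work over $R$, in the heart $\HH=\cQ_R((\phi-1,\phi])$ given by Proposition~\ref{prop:dedekind}.
Restriction to $K$ and the conservative functor $\iota_*$ both preserve phases.

We claim that the lattices of phase $\phi$ are exactly the objects $E\in\HH$ on which $\varpi$ is injective and with $E_K\in\cQ_K(\phi)$.
The cone of $\varpi$ is $\iota_*E_k$, so a lattice has these properties.
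Conversely, they imply $E_k\in\cQ_k((\phi-1,\phi])$ and $W(E_k)\in\R_{\geq0}e^{i\pi\phi}$.
These two conditions force $E_k\in\cQ_k(\phi)$.

\smallskip
\noindent\emph{$\Theta$-reductivity.}
A family on $\Theta_R\setminus0$ is a lattice $E$ together with a finite filtration of $E_K$ in $\cQ_K(\phi)$.
Let $E_K\to B_K$ be the last quotient of this filtration.
Choose a lattice $B$ with generic fiber $B_K$.
After rescaling by a power of $\varpi$, the quotient map extends to a map $E\to B$.
Its kernel and image in $\HH$ are lattices, by the claim.
Repeating this with the kernel extends the filtration to one of $E$ whose factors are lattices.
The Rees construction gives the required family on $\Theta_R$.

\smallskip
\noindent\emph{$\mathsf S$-completeness.}
A family on $\overline{\mathrm{ST}}_R\setminus0$ is a pair of lattices $E,E'$ with an identification $E_K\simeq E'_K$.
For each $w\in\Z$, both $E$ and $\varpi^wE'$ embed in $\varpi^{-N}E$ for $N\gg0$.
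Put $E_w=E\cap\varpi^wE'$ in $\HH$.
Let $t:E_{w+1}\to E_w$ be the inclusion, and let $s:E_w\to E_{w+1}$ be multiplication by $\varpi$.
Mapping spaces in a heart are discrete, so these maps make $\bigoplus_wE_w$ a graded module over $R[s,t]/(st-\varpi)$ in $\widehat\DD_R$.

The map $t$ is an isomorphism for $w\ll0$, and $s$ is an isomorphism for $w\gg0$.
Hence this module extends the given family.
For the same reason, its images under the functors $\Gamma_l$ of Lemma~\ref{lem:langton} have bounded, finitely generated cohomology.
The ring is regular, so the underlying complex is perfect.

Let $F$ be the fiber at $0$, computed by the Koszul complex of $(s,t)$.
The cone of $t$ in weight $w$ is $E_w/E_{w+1}\in\HH$.
The map $s:E_{w-1}/E_w\to E_w/E_{w+1}$ is injective, since $\varpi E_{w-1}\cap E_{w+1}=\varpi E_w$.
Thus $\iota_*F\in\HH$, so $F\in\cQ_k((\phi-1,\phi])$.
Its class is $\mathbf v$, and hence $F\in\cQ_k(\phi)$.
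\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Take the pre-stability conditions of Theorem~\ref{thm:fiber}, which satisfy (S2).
Axiom (S1) is Proposition~\ref{prop:extension}, axioms (S3) and (S4) are Theorem~\ref{thm:open}, and (S5) is Proposition~\ref{prop:dedekind}.
Assertion (1) follows from Proposition~\ref{prop:affine} and Theorem~\ref{thm:open}.
Assertion (2) follows from Propositions~\ref{prop:dedekind} and~\ref{prop:valuative}, and then \cite[Theorem~A]{AHLH} gives (3).
The statement on simple modules is Corollary~\ref{cor:points}.
\end{proof}

\subsection{From algebras to stacks}\label{subsec:stacks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:\cX\to\PP^n_S$ be induced by a finite morphism from the coarse space.
In case (a), let $\cV$ be a generating sheaf.
In case (b), let $q:Y\to\cX$ be the cover, and put $\cV=(q_*\OO_Y)^\vee$.
Consider the functor
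\[
G=f_*\mathcal Hom(\cV,-):\QCoh(\cX)\to\QCoh(\PP^n_S).
\]
It is exact and faithful, preserves colimits and coherent sheaves, and commutes with base change on $S$.
In case (a) this follows from tameness \cite{AOV} and the definition of a generating sheaf.
In case (b) it follows from the formula $G=(fq)_*q^*$, since $fq$ is finite and $q$ is faithfully flat.
The same properties hold after any base change.
Moreover $G$ commutes with tensoring by $\OO_S$-modules, so it preserves flatness over $S$.

Put
\[
\cA=f_*\mathcal End_{\cB}(\cB\otimes\cV)^{\mathrm{op}}.
\]
Its underlying sheaf is $G(\cB\otimes\cV)$.
Hence $\cA$ is coherent, flat over $S$ and compatible with base change.
On $\cB$-modules we have $f_*\mathcal Hom_{\cB}(\cB\otimes\cV,-)=G$.
So over each affine open subset of $\PP^n_T$, the module $\cB\otimes\cV$ is a compact projective generator.
Morita theory gives equivalences
\[
\QCoh(\cX_T,\cB_T)\simeq\QCoh(\PP^n_T,\cA_T),
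\]
which are $\OO_T$-linear and compatible with base change.
They identify the finitely presented modules and the $T$-flat modules on the two sides.
They therefore identify the bounded derived categories of the fibers, and the families of relatively perfect complexes.
The theorem now follows from Theorem~\ref{thm:algebra}.
The class of an object $E$ is $[GE]\in K_0(\PP^n)$, and its central charge is $-\int_{\PP^n}e^{-iaH}\ch(GE)$.
\end{proof}

\end{document}
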